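# Trimmed means and rank sums based on halfspace depth in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a sample from a density on $\mathbb R^d$ be ordered by Tukey's halfspace depth. The depth-trimmed mean is shown to be asymptotically normal at almost every trimming level, whatever the density and the dimension, and at every level under a continuity condition. The conjecture of Liu and Singh on the null distribution of their rank sum statistic is settled for this depth. The conjectured limit holds if and only if ties in depth are sufficiently rare, and it holds for all log-concave distributions if and only if $d\le 6$. A modified statistic has the conjectured limit for every density. The limit under fixed alternatives is derived too. The depth contours need not be smooth.

## 1. Introduction

Halfspace depth [Tukey (1975)] orders multivariate observations from the center outward and is used in robust estimation, quality control and two-sample testing. Two basic statistics rest on this order: the mean of the observations that remain when the shallow ones are discarded [Donoho and Gasko (1992), Liu, Parelius and Singh (1999)], and the depth version of Wilcoxon's rank sum [Liu and Singh (1993)].

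Their asymptotic theory faces two obstacles. First, depth contours can have corners, as they do for the uniform distribution on a square [Rousseeuw and Ruts (1999)], and the empirical depth process need not converge weakly [Massé (2004)]. Second, the empirical depth regions are convex sets of growing complexity, and for $d\ge3$ the convex sets are in general not a Donsker class [Dudley (1982)]. Limit theorems for depth trimming exist under regularity conditions [Nolan (1992), Massé (2004, 2009), Zuo (2006), Cholaquidis et al. (2025)], but we know of none that covers an arbitrary density.

For the rank sum $Q_{m,n}$ of two samples from one distribution, Liu and Singh (1993) conjectured that, as $m,n\to\infty$,
$$
\frac{Q_{m,n}-1/2}{s_{m,n}}\xrightarrow{d}N(0,1),\qquad s_{m,n}^2=\frac1{12}\Big(\frac1m+\frac1n\Big). \tag{1.1}
$$
They proved this for $d=1$ and for the Mahalanobis depth. The closest subsequent result is that of Zuo and He (2006), who obtain (1.1) under regularity conditions; see also Gnettner, Kirch and Nieto-Reyes (2023) and Gao et al. (2024). Their corollary for halfspace depth requires the depth of an observation to have a Lipschitz distribution function. For $d\ge2$ this excludes even the normal distribution.

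This paper provides the limit theory of both statistics in any dimension, without symmetry or smooth contours. For every density, the trimmed mean is asymptotically normal at almost every level. We find a necessary and sufficient condition for (1.1) and deduce that the conjecture is true for all normal distributions, and for all log-concave distributions when $d\le6$. It is false for the uniform distribution on a ball when $d\ge7$, and there are counterexamples in every dimension $d\ge2$. A small change in the statistic makes (1.1) true for all densities. Under alternatives, we identify a term that is missing from the published variance.

The main idea comes from Einmahl, Krajina and Segers (2012, Proposition 7.3). They prove that integrals of the empirical tail dependence function are asymptotically normal with no differentiability assumption. Convexity gives a linearization at almost every point, and dominated convergence carries it over to the integral, so that a limit of the whole process is never needed. Our statistics are also integrals, and the convexity of the depth regions removes the first obstacle in the same way. For the second obstacle we use a Markov property of the empirical depth regions.

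Section 2 contains the geometry and Section 3 defines the statistics. The main results are stated in Section 4. They are applied to spherical distributions in Section 5 and to log-concave distributions in Section 6. All proofs are collected in Section 7.

## 2. Halfspace depth

Let $X$ have distribution $F$ with density $f$ on $\mathbb R^d$, $d\ge1$. For a unit vector $u$, put $H(x,u)=\{z:u^T(z-x)\ge0\}$. The depth of $x$ is
$$
D(x)=\min_{\|u\|=1}F(H(x,u)).
$$
Since hyperplanes are null sets, $F(H(x,u))$ is continuous in $(x,u)$ and $D$ is continuous. The regions $K_t=\{D\ge t\}$ are convex, and they are compact for $t>0$. Write
$$
A(t)=F\{D\le t\},\qquad t^*=\sup\{t:A(t)<1\}.
$$
A direction attaining the minimum in $D(x)$ is called *minimal* at $x$. Let $S$ be the Borel set of points having exactly one minimal direction $u(x)$, and put $H_x=H(x,u(x))$ for $x\in S$.

We call a level $t\in(0,t^*)$ *regular* if there is a finite measure $\sigma_t$, concentrated on $S\cap\{D=t\}$, such that
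$$
\frac{d}{ds}\int_{K_s}\psi\,dF\,\Big|_{s=t}=-\int\psi\,d\sigma_t\qquad\text{for every continuous }\psi. \tag{2.1}
$$
The total mass of $\sigma_t$ is then $a(t):=A'(t)$.

**Proposition 2.1.** *For every density $f$:*

(i) *$A$ is continuous and $A(0)=0$;*

(ii) *$F(S)=1$;*

(iii) *Lebesgue almost every $t\in(0,t^*)$ is regular.*

**Proposition 2.2.** *Suppose that $f$ is positive and continuous on $\{D>0\}$, and that $u^TX$ has a density $f_u$ such that $f_u(u^Tx)$ is jointly continuous in $u$ and $x\in\{D>0\}$. Then every $t\in(0,t^*)$ is regular, and $\sigma_t$ has density $f(x)/f_{u(x)}(u(x)^Tx)$ with respect to surface measure on $\partial K_t$.*

## 3. Trimming and ranking

Let $X_1,\dots,X_m$ be a random sample from $F$, with empirical measure $F_m$. Define
$$
N(x)=\min_{\|u\|=1}\#\{i:X_i\in H(x,u)\},\qquad D_m(x)=N(x)/m .
$$
The trimmed mean $\hat\mu_t$ at level $t$ is the average of the $X_i$ with $N(X_i)>\lfloor mt\rfloor$. Alternatively, discard the $\lfloor mp\rfloor$ least deep observations, breaking ties in any way, and let $\tilde\mu_p$ be the average of the rest. An empty average is zero. When $p=A(t)$, both statistics estimate
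$$
\mu_t=\frac1{F(K_t)}\int_{K_t}x\,dF(x).
$$

Let $Y_1,\dots,Y_n$ be an independent sample from $G$, with empirical measure $G_n$. The Liu–Singh statistic is
$$
Q_{m,n}=\frac1{mn}\sum_{i=1}^m\sum_{j=1}^n\mathbf 1\{N(X_i)\le N(Y_j)\}.
$$
It estimates $Q=\int R\,dG$, where $R(y)=A(D(y))$. We also introduce
$$
Q^*_{m,n}=Q_{m,n}+\frac1{2mn}\sum_{i=1}^m\sum_{j=1}^n\mathbf 1\{N(X_i)=N(Y_j)+1\}.
$$

**Remark 3.1.** Gnettner, Kirch and Nieto-Reyes (2023) proposed giving ties in depth the weight $1/2$. In $Q^*_{m,n}$ this is done only after subtracting the unit that $X_i$ contributes to its own count $N(X_i)$.

## 4. Asymptotic results

### 4.1. Notation

Write $v_m=\sqrt m(F_m-F)$ and $v_m(\psi)=\int\psi\,dv_m$. For a regular level $t$, define
$$
L_t\psi(z)=\psi(z)\mathbf 1\{z\in K_t\}+\int\psi(x)\mathbf 1\{z\in H_x\}\,\sigma_t(dx).
$$
For $c\in\mathbb R^d$, let $\Sigma_t(c)$ be the covariance matrix of $L_t\psi(X)/F(K_t)$ with $\psi(x)=x-c$.

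The conditional probability that two new observations from $F$ are tied in empirical depth is
$$
T_m=\sum_{k\ge0}\big(F\{N=k\}\big)^2 .
$$
Finally, put $\varphi(z)=G\{D>D(z)\}+\chi(z)$, where
$$
\chi(z)=\int_{\{D>0\}}\int\big(\mathbf 1\{z\in H_y\}-\mathbf 1\{z\in H_x\}\big)\,\sigma_{D(y)}(dx)\,G(dy). \tag{4.1}
$$

### 4.2. Results

**Theorem 4.1 (Asymptotic normality of the trimmed means).** *Let $F$ have a density. For every regular level $t$, and hence for almost every $t\in(0,t^*)$,*
$$
\sqrt m(\hat\mu_t-\mu_t)\xrightarrow{d}N(0,\Sigma_t(\mu_t)).
$$
*If in addition $a(t)>0$, then with $p=A(t)$ and $c_t=\int x\,\sigma_t(dx)/a(t)$,*
$$
\sqrt m(\tilde\mu_p-\mu_t)\xrightarrow{d}N(0,\Sigma_t(c_t)).
$$

Under the conditions of Proposition 2.2, both statements hold at every level. In general exceptional levels do occur, already for $d=1$ [Stigler (1973)].

**Theorem 4.2 (The rank sum under the null hypothesis).** *Let $F=G$ have a density. As $m,n\to\infty$,*
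$$
Q_{m,n}=\frac12-\frac{T_m}2+\int R\,d(G_n-F_m)+o_P(s_{m,n}). \tag{4.2}
$$
*Relation (1.1) holds if and only if $T_m/s_{m,n}\to0$ in probability. Without any further condition,*
$$
(Q^*_{m,n}-1/2)/s_{m,n}\xrightarrow{d}N(0,1).
$$

**Theorem 4.3 (The rank sum for general $G$).** *Let $F$ have a density and assume:*

(C1) *$A$ is absolutely continuous and $t^{1-\alpha}a(t)$ is bounded, for some $\alpha\in(0,1]$;*

(C2) *on $\{D>0\}$, $G$ is absolutely continuous with respect to $F$, and $\int_{\{D>0\}}D^{\gamma-1/2}\,dG<\infty$ for some $\gamma<\alpha$.*

*Then $\varphi\in L^2(F)$ and, as $m,n\to\infty$,*
$$
Q_{m,n}-Q=\int R\,d(G_n-G)+\int\varphi\,d(F_m-F)+o_P(s_{m,n}).
$$
*In particular, if $m/(m+n)\to\lambda\in[0,1]$, then*
$$
\sqrt{\frac{mn}{m+n}}\,(Q_{m,n}-Q)\xrightarrow{d}N\big(0,\ \lambda\operatorname{Var}R(Y_1)+(1-\lambda)\operatorname{Var}\varphi(X_1)\big).
$$

The two theorems together show that the critical exponent for the conjecture is $1/4$.

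**Corollary 4.4 (The Liu–Singh conjecture).** *Let $F=G$ have a density.*

(i) *If (C1) holds with $\alpha>1/4$, then (1.1) holds.*

(ii) *If (1.1) holds along $m=n$, then $A(t)=o(t^{1/4})$ as $t\downarrow0$.*

(iii) *If $A(t)/t^{1/4}\to\infty$ as $t\downarrow0$, then $(Q_{m,m}-1/2)/s_{m,m}\to-\infty$ in probability.*

In case (iii), the Liu–Singh test rejects a true hypothesis with probability tending to one.

**Remark 4.5.** The quantity $T_m$ appears in condition (A4) of Zuo and He (2006), which reads $\mathbb ET_m=o(m^{-1/2})$ when $F=G$. They note that their Lipschitz condition can be weakened to a Hölder condition if (A4) is retained. However, their verification of (A4) for halfspace depth transfers the behavior of univariate spacings to $\mathbb R^d$, and gives $\mathbb EF\{N=0\}=O(1/m)$. By (7.8) below, this fails whenever $A(t)/t\to\infty$. Also, their proof treats $F=G$ only, and the variance they state for $F\ne G$ omits $\chi$. Section 5 shows that this term matters.

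The last two results underlie the preceding ones and may be useful for other depth statistics.

**Theorem 4.6 (Expansion of trimmed sums).** *Let $t$ be regular, $\psi$ continuous and $c>0$. Uniformly in integers $k$ with $|k-mt|\le c\sqrt m$,*
$$
\frac1m\sum_{i=1}^m\psi(X_i)\mathbf 1\{N(X_i)>k\}
=\int_{K_t}\psi\,dF-\Big(\frac km-t\Big)\int\psi\,d\sigma_t+\frac{v_m(L_t\psi)}{\sqrt m}+o_P(m^{-1/2}).
$$

**Theorem 4.7 (A dimension-free inequality).** *Put $\Delta_k=\#\{i:N(X_i)\le k\}-mF\{N<k\}$. For every density and all positive integers $m$ and $r$,*
$$
\mathbb P\Big(\max_{k\ge0}|\Delta_k|\ge2r\Big)\le2e^{-r^2/m}.
$$

## 5. Example 1: Spherical distributions

Let $F$ be spherically symmetric and let $X^{(1)}$ be the first coordinate of $X$. Then $D(x)=\mathbb P(X^{(1)}\ge\|x\|)$. At the level $t=\mathbb P(X^{(1)}\ge r)$ we have $A(t)=\mathbb P(\|X\|\ge r)$, and $a(t)$ is the ratio of the densities of $\|X\|$ and $X^{(1)}$ at $r$.

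**Normal distributions.** Here $a(t)$ is proportional to $r^{d-1}$, which is of order $\{\log(1/t)\}^{(d-1)/2}$ as $t\downarrow0$. So $A$ is not Lipschitz for $d\ge2$, but (C1) holds for every $\alpha<1$. By affine invariance, (1.1) is true for every nonsingular normal distribution. Theorem 4.3 applies, with $\gamma=1/2$, to every $G$ that has a density.

**Distributions on the ball.** Let $f(x)\propto(1-\|x\|^2)^\beta$ for $\|x\|<1$, where $\beta>-1$. The density of $X^{(1)}$ is proportional to $(1-r^2)^{\beta+(d-1)/2}$. Therefore
$$
t\asymp(1-r)^{\beta+(d+1)/2},\qquad A(t)\asymp(1-r)^{\beta+1},\qquad a(t)\propto r^{d-1}(1-r^2)^{-(d-1)/2}.
$$
Thus (C1) holds and $A(t)\asymp t^\alpha$, with $\alpha=(2\beta+2)/(2\beta+d+1)$. By Corollary 4.4, the conjecture is true for this distribution if and only if
$$
d<6\beta+7. \tag{5.1}
$$
For every $d\ge2$, some $\beta>-1$ violates (5.1). For the uniform distribution, $\beta=0$, the conjecture fails from $d=7$ on. From $d=8$ on, the type I error tends to one when $m=n$.

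**The variance under an alternative.** Let $d=1$, let $F$ be uniform on $(-1,1)$ and let $G$ be uniform on $(0,1)$. Then $\sigma_t$ has unit masses at $\pm(1-2t)$. We find $G\{D>D(z)\}=|z|$ and $\chi(z)=z$. Hence $\operatorname{Var}\varphi(X)=5/12$, whereas omitting $\chi$ gives $1/12$.

## 6. Example 2: Log-concave distributions

Let $f$ be log-concave. Then $\{D>0\}$ is the interior of the support, where $f$ is positive and continuous, and $f$ has an exponentially decreasing envelope. A hyperplane through the interior meets the boundary of the support in a set of $(d-1)$-dimensional measure zero. By dominated convergence, the integral of $f$ over such a hyperplane varies continuously with the hyperplane. So Proposition 2.2 applies.

**Lemma 6.1.** *Let $f$ be log-concave and $d\ge2$. Then $A(t)=O(t^{2/(d+1)})$. Moreover, (C1) holds for every $\alpha\in(0,1]$ such that $A(t)=O(t^\alpha)$.*

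Note that $2/(d+1)>1/4$ exactly when $d\le6$, and that $A(t)=2t$ for $d=1$. Together with (5.1), this gives the following result.

**Corollary 6.2.** *For every log-concave density, both trimmed means are asymptotically normal at every level in $(0,t^*)$. The Liu–Singh conjecture holds for all log-concave densities on $\mathbb R^d$ if and only if $d\le6$.*

For the uniform distribution on a polytope, $A(t)\asymp t\{\log(1/t)\}^{d-1}$ [Bárány and Larman (1988)]. In that case (1.1) holds in every dimension.

## 7. Proofs

The halfspaces form a Vapnik–Chervonenkis class and hence a Donsker class [van der Vaart and Wellner (1996)]. In particular,
$$
\sup_x|D_m(x)-D(x)|=O_P(m^{-1/2}). \tag{7.1}
$$

**Proof of Proposition 2.1.** (i) Let $E$ be the set of Lebesgue density points of $\{f>0\}$, so that $F(E)=1$. Let $u$ be minimal at $x\in E$. If $u^T(y-x)>0$, then the slab $H(x,u)\setminus H(y,u)$ has positive probability, so $D(y)<D(x)$. That is,
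$$
K_{D(x)}\subset\{y:u^T(y-x)\le0\}. \tag{7.2}
$$
Hence $D(x)>0$ and $x\in\partial K_{D(x)}$. Boundaries of convex sets are Lebesgue null, so $F\{D=t\}=0$ for all $t\ge0$.

(ii) For $\delta\in(0,1/2)$, let $B$ be the set of $x\in E$ with $\|x\|\le1/\delta$ that have two minimal directions at an angle of at least $2\pi\delta$. By (7.2), $K_{D(x)}$ fills at most a fraction $1/2-\delta$ of any ball centered at $x\in B$. Every pair of points satisfies $y\in K_{D(x)}$ or $x\in K_{D(y)}$. With $\omega_r$ the volume of a ball of radius $r$, it follows that
$$
\frac1{\omega_r}\int_B\int_B\mathbf 1\{\|x-y\|<r\}\,dy\,dx\le(1-2\delta)\operatorname{vol}(B).
$$
By the density theorem, the left side tends to $\operatorname{vol}(B)$ as $r\downarrow0$. So $\operatorname{vol}(B)=0$, and we let $\delta\downarrow0$.

(iii) Let $P_s$ be the conditional distribution of $X$ given $D(X)=s$. For bounded Borel $\psi$,
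$$
\int_{K_s}\psi\,dF=\int_{[s,\infty)}P_r(\psi)\,dA(r).
$$
By Lebesgue's differentiation theorem, this function of $s$ has derivative $-a(t)P_t(\psi)$ at almost every $t$; the singular part of $A$ contributes zero.

Choose one exceptional null set for $\psi\equiv1$ and for all $\psi$ in a countable dense subset of $C_0(\mathbb R^d)$. The difference quotients for two functions $\psi,\psi'$ differ by at most $\|\psi-\psi'\|_\infty$ times that of $A$. Thus (2.1) holds on $C_0(\mathbb R^d)$ with $\sigma_t=a(t)P_t$. It extends to all continuous $\psi$, since $K_{t/2}$ is compact. Finally, by (ii), $P_t(S\cap\{D=t\})=1$ for almost every $t$ with $a(t)>0$. ∎

The next proof uses that a smooth boundary point of $K_t$ has a unique minimal direction, as do Ilienko, Molchanov and Turin (2023).

**Proof of Proposition 2.2.** Choose the origin so that $D(0)>t$. For $s$ near $t$, the set $K_s$ lies between two centered balls of radii $r_0<r_1$. Let $\rho_s$ be its radial function.

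Fix a unit vector $e$ and levels $s<s'$ near $t$. Let $u$ and $u'$ be minimal at $\rho_s(e)e$ and $\rho_{s'}(e)e$, respectively. These points have depths $s$ and $s'$, so minimality gives
$$
J(u')\le s'-s\le J(u),\qquad J(w)=w^Te\int_{\rho_{s'}(e)}^{\rho_s(e)}f_w(rw^Te)\,dr .
$$
By (7.2), $u'^Te\ge r_0/r_1$. Also, $f_w(w^Tx)$ is bounded away from zero for $x\in K_{t/2}$. Hence $s\mapsto\rho_s(e)$ is Lipschitz near $t$, uniformly in $e$.

By convexity, for almost every $e$ the set $K_t$ has a unique supporting hyperplane at $x=\rho_t(e)e$. Then $x\in S$ by (7.2). Both $u$ and $u'$ tend to $u(x)$ as $s,s'\to t$, and therefore
$$
\frac{\partial\rho_s(e)}{\partial s}\Big|_{s=t}=-\frac1{u(x)^Te\;f_{u(x)}(u(x)^Tx)} .
$$
Dominated convergence now allows us to differentiate
$$
\int_{K_s}\psi\,dF=\int\int_0^{\rho_s(e)}(\psi f)(re)\,r^{d-1}\,dr\,de .
$$
The result follows because surface measure on $\partial K_t$ is $\rho_t(e)^{d-1}\,de/(u(x)^Te)$. ∎

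Put
$$
C_k=\{x:N(x)\ge k\},\qquad O_k=\{X_i:N(X_i)\le k\}.
$$
Define $N(x;\xi)$, $C_k(\xi)$ and $O_k(\xi)$ in the same way for any finite set $\xi$ in place of the sample.

**Lemma 7.1.** *Let $\eta\subset\xi$ be finite and $k\ge1$. Then $O_k(\xi)=\eta$ if and only if $O_k(\eta)=\eta$ and $\xi\setminus\eta\subset C_k(\eta)$. In that case $O_l(\xi)=O_l(\eta)$ and $C_l(\xi)=C_l(\eta)$ for all $l\le k$.*

**Proof.** Call $u$ generic if the projections $u^Tz$, $z\in\xi$, are distinct. Generic directions are dense. For $\zeta\subset\xi$, the count $\#(\zeta\cap H(x,u))$ cannot increase under a sufficiently small change of $u$. So the minimum defining $N(x;\zeta)$ may be restricted to generic $u$.

Let $\mathrm{top}_k(u;\zeta)$ consist of the $k$ points of $\zeta$ with the largest projections, and let $q_k(u;\zeta)$ be the $k$th largest projection. If $\#\zeta<k$, these are $\zeta$ and $-\infty$. With $u$ ranging over the generic directions,
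$$
O_k(\zeta)=\bigcup_u\mathrm{top}_k(u;\zeta),\qquad C_k(\zeta)=\bigcap_u\{x:u^Tx\le q_k(u;\zeta)\}.
$$
Each side of the asserted equivalence implies that $\mathrm{top}_k(u;\xi)\subset\eta$ for all generic $u$. This inclusion gives $\mathrm{top}_l(u;\xi)=\mathrm{top}_l(u;\eta)$ for $l\le k$. It therefore gives $O_l(\xi)=O_l(\eta)$, $C_l(\xi)=C_l(\eta)$ and $\xi\setminus\eta\subset C_k(\eta)$. All assertions follow. ∎

A *stopping rule* $\kappa(\xi)$ is the first $k\ge1$ for which $(k,O_k(\xi))$ belongs to a given measurable set, with $\kappa=\infty$ if there is none. By Lemma 7.1, the pair $(k,O_k)$ determines $O_l$ and $C_l$ for all $l\le k$.

Call $\eta$ *terminal* if $\kappa(\eta)<\infty$ and $O_{\kappa(\eta)}(\eta)=\eta$, and then write $C(\eta)=C_{\kappa(\eta)}(\eta)$. By the lemma, the rule applied to $\xi$ stops with $O_\kappa(\xi)=\eta$ exactly when $\eta$ is terminal and $\xi\setminus\eta\subset C(\eta)$. In that case $\kappa(\xi)=\kappa(\eta)$.

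This has two consequences. The first is a *Markov property*: given the points of $O_\kappa$ and their indices, the other observations are independent with distribution $F(\cdot\mid C_\kappa)$. The second is that, for a sample of any size $m'$,
$$
\mathbb P_{m'}(\kappa<\infty)=\sum_{j\le m'}\binom{m'}j\int\mathbf 1\{\eta\text{ terminal}\}\,F(C(\eta))^{m'-j}\,dF^{\otimes j}(\eta). \tag{7.3}
$$
The Markov property is in the tradition of the statistically equivalent blocks of Tukey (1947); for the convex hull, see Efron (1965) and Baldin and Reiß (2016). Campi and Garatti (2018) compare identities like (7.3) across sample sizes in scenario optimization.

**Proof of Theorem 4.7.** We have $\Delta_0=0$. With $j=\#O_k$ and $B=F(C_k)$, we have $\Delta_k=mB-(m-j)$. In the two rules below, $m$ is a fixed number even when the rule is applied to a sample of another size.

First stop when $mB-(m-j)\ge2r$. For a terminal set with $j\le m$, the ratio of its term in (7.3) for $m'=m+r$ to its term for $m'=m$ is
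$$
B^r\prod_{i=1}^r\frac{m+i}{m-j+i}\ge\Big(\frac{mB}{mB-r}\Big)^r\ge e^{r^2/m}.
$$
Since $\mathbb P_{m+r}(\kappa<\infty)\le1$, we obtain $\mathbb P_m(\kappa<\infty)\le e^{-r^2/m}$.

Next stop when $(m-j)-mB\ge2r$. Terminal sets now have $j\le m-2r$. The term for $m'=m$ equals the term for $m'=m-r$ multiplied by
$$
B^r\prod_{i=0}^{r-1}\frac{m-i}{m-j-i}\le\Big(1-\frac r{m-j-r}\Big)^r\le e^{-r^2/m}.
$$
So again $\mathbb P_m(\kappa<\infty)\le e^{-r^2/m}$. ∎

For fixed $t$ and $c$, let $I_m$ be the set of integers $k$ with $|k-mt|\le c\sqrt m$.

**Proposition 7.2.** *Let $t\in(0,t^*)$, let $\psi$ be bounded and Borel, and put*
$$
Z_k=\frac1{\sqrt m}\sum_{X_i\notin O_k}\psi(X_i)-\sqrt m\int_{C_k}\psi\,dF .
$$
*Then $\max_{k\in I_m}|Z_k-v_m(\psi\mathbf 1_{K_t})|\to0$ in probability.*

**Proof.** Put $K^-=K_{t+m^{-1/4}}$ and $K^+=K_{t-m^{-1/4}}$. By continuity of $A$, we have $\delta_m:=F(K^+\setminus K^-)\to0$ and $F(K^-)\to F(K_t)>0$.

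Let $\kappa=\kappa_m$ be any stopping rules with values in $I_m$. The event $\Omega_m=\{K^-\subset C_\kappa\subset K^+\}$ is determined by $O_\kappa$. On this event define
$$
b=\frac1{F(K^-)}\int_{C_\kappa\setminus K^-}\psi\,dF,\qquad g=\psi\mathbf 1_{C_\kappa\setminus K^-}-b\mathbf 1_{K^-}.
$$
Then $\int_{C_\kappa}g\,dF=0$, while $b$ and $\int g^2\,dF$ are $O(\delta_m)$. By the Markov property, $m^{-1/2}\sum_{X_i\notin O_\kappa}g(X_i)$ has conditional mean zero and conditional variance $O(\delta_m)$ on $\Omega_m$.

By (7.1), with probability tending to one, $\Omega_m$ occurs and $O_\kappa\cap K^-=\varnothing$. Since $\psi=g+(\psi+b)\mathbf 1_{K^-}$ on $C_\kappa$, we then have
$$
Z_\kappa=\frac1{\sqrt m}\sum_{X_i\notin O_\kappa}g(X_i)+v_m(\psi\mathbf 1_{K^-})+b\,v_m(K^-)=v_m(\psi\mathbf 1_{K_t})+o_P(1). \tag{7.4}
$$

Let $k_0=\min I_m$ and $\varepsilon>0$. For $k\ge k_0$, the difference $Z_k-Z_{k_0}$ is a function of $(k,O_k)$. So we may take for $\kappa$ the first $k\in I_m$ with $|Z_k-Z_{k_0}|>\varepsilon$, or $\max I_m$ if there is none. Applying (7.4) to this rule and to the constant rule $k_0$ gives
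$$
\mathbb P\Big(\max_{k\in I_m}|Z_k-Z_{k_0}|>\varepsilon\Big)=\mathbb P(|Z_\kappa-Z_{k_0}|>\varepsilon)\to0 .
$$
Together with (7.4) for $k_0$, this proves the claim. ∎

**Proposition 7.3.** (i) *For $y\in S$, $\sqrt m\{D_m(y)-D(y)\}=v_m(H_y)+o_P(1)$.*

(ii) *Let $t$ be regular and let $\psi$ be bounded and continuous. Uniformly in $k\in I_m$,*
$$
\sqrt m\Big(\int_{C_k}\psi\,dF-\int_{K_t}\psi\,dF\Big)=\int\psi(x)\Big\{v_m(H_x)-\sqrt m\Big(\frac km-t\Big)\Big\}\sigma_t(dx)+o_P(1).
$$

**Proof.** Put $w_m(x,u)=v_m(H(x,u))$ and $h_m=\sqrt m(D_m-D)$. By a Skorohod construction, we may assume that almost surely $w_m$ converges uniformly to a bounded continuous function $w$. Fix such an outcome.

Let $x_m\to x\in S$. Let $u_m$ and $u_m'$ minimize $F_m(H(x_m,\cdot))$ and $F(H(x_m,\cdot))$, respectively. Then
$$
w_m(x_m,u_m)\le h_m(x_m)\le w_m(x_m,u'_m).
$$
Every limit point of either sequence of directions is minimal at $x$, and so equals $u(x)$. Hence
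$$
h_m(x_m)\to h(x):=w(x,u(x)). \tag{7.5}
$$
This proves (i), which is also contained in Massé (2004).

For (ii), by passing to subsequences it suffices to consider $k=k_m$ with $\tau_m:=\sqrt m(k_m/m-t)\to\tau$. Choose $M>c+\sup_m\|w_m\|_\infty$. Restrict the measure $\sqrt mF$ to $\{|D-t|\le M/\sqrt m\}$, and let $\pi_m$ be its image under $x\mapsto(x,\sqrt m\{D(x)-t\})$. For large $m$, this measure is supported by the compact set $K_{t/2}\times[-M,M]$. By (2.1), for continuous $\phi$ and $-M\le r_1<r_2\le M$,
$$
\int\phi(x)\mathbf 1\{r_1\le r<r_2\}\,d\pi_m(x,r)\to(r_2-r_1)\int\phi\,d\sigma_t .
$$
Thus $\pi_m$ converges weakly to the product $\pi$ of $\sigma_t$ and Lebesgue measure on $[-M,M]$.

The left side in (ii) equals $\int g_m\,d\pi_m$, where
$$
g_m(x,r)=\psi(x)\big(\mathbf 1\{r+h_m(x)\ge\tau_m\}-\mathbf 1\{r\ge0\}\big).
$$
Define $g$ in the same way from $h$ and $\tau$. By (7.5), $g_m(x_m,r_m)\to g(x,r)$ whenever $(x_m,r_m)\to(x,r)$ with $x\in S$ and $r\notin\{0,\tau-h(x)\}$. This covers $\pi$-almost every $(x,r)$. The $g_m$ are uniformly bounded, so the extended continuous mapping theorem yields
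$$
\int g_m\,d\pi_m\to\int g\,d\pi=\int\psi\,(h-\tau)\,d\sigma_t .
$$
The integral on the right side in (ii) has the same limit. ∎

**Proof of Theorem 4.6.** With probability tending to one, only the values of $\psi$ on $K_{t/2}$ matter, so we may assume that $\psi$ is bounded. Now add the expansions of Propositions 7.2 and 7.3(ii). ∎

Since $c$ is arbitrary, Theorem 4.6 and Proposition 7.2 apply also to random indices $k=mt+O_P(\sqrt m)$.

**Proof of Theorem 4.1.** For $\hat\mu_t$, apply Theorem 4.6 with $k=\lfloor mt\rfloor$ to the coordinates of $\psi(x)=x-\mu_t$ and to $\psi\equiv1$, and divide.

For $\tilde\mu_p$, the case $\psi\equiv1$ gives, uniformly on $I_m$,
$$
\#O_k/m=p+a(t)(k/m-t)-m^{-1/2}v_m(L_t1)+o_P(m^{-1/2}).
$$
Let $\hat k$ be the first $k$ with $\#O_k\ge\lfloor mp\rfloor$. Since $a(t)>0$ and $\#O_k$ is monotone in $k$, we get $\hat k=mt+O_P(\sqrt m)$. The expansion then shows that $\#O_{\hat k}-\#O_{\hat k-1}=o_P(\sqrt m)$.

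So the retained observations are those with $N(X_i)>\hat k$, together with $o_P(\sqrt m)$ others, which lie in $K_{t/2}$ with probability tending to one. Their total number is $mF(K_t)+O(1)$. Apply Theorem 4.6 at $\hat k$ to $\psi(x)=x-c_t$, for which $\int\psi\,d\sigma_t=0$. This gives
$$
\sqrt m(\tilde\mu_p-\mu_t)=v_m(L_t\psi)/F(K_t)+o_P(1).
$$
In both cases $L_t\psi$ is bounded, and the central limit theorem applies. ∎

For the rank sums, write $Q_{m,n}=\int R_m\,dG_n$, where
$$
R_m(y)=\#O_{N(y)}/m=F\{N<N(y)\}+\Delta_{N(y)}/m. \tag{7.6}
$$
By (7.1), the law of large numbers and the continuity of $A$, we have $R_m(y)\to R(y)$ in probability for every $y$. Given the first sample, $\int(R_m-R)\,d(G_n-G)$ has mean zero and variance at most $n^{-1}\int(R_m-R)^2\,dG=o_P(1/n)$. Therefore
$$
Q_{m,n}=\int R_m\,dG+\int R\,d(G_n-G)+o_P(n^{-1/2}). \tag{7.7}
$$
Note also that $m^{-1/2}\max_k|\Delta_k|$ is bounded in $L^2$, by Theorem 4.7.

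**Proof of Theorem 4.2.** By symmetry, $\int F\{N<N(y)\}\,dF(y)=(1-T_m)/2$.

For $\psi\equiv1$ we have $Z_k=-\Delta_k/\sqrt m$. Since $0<D(y)<t^*$ for $F$-almost every $y$, Proposition 7.2 shows that
$$
\Delta_{N(y)}/\sqrt m-v_m\{D<D(y)\}\to0\quad\text{in probability}.
$$
These variables are bounded in $L^2$, uniformly in $m$ and $y$, so their $F$-integral tends to zero in $L^1$. As $\int\mathbf 1\{D(z)<D(y)\}\,dF(y)=1-R(z)$, we obtain
$$
\int R_m\,dF=\frac{1-T_m}2-\frac{v_m(R)}{\sqrt m}+o_P(m^{-1/2}).
$$
With (7.7), this is (4.2).

The variables $R(X_i)$ and $R(Y_j)$ are independent and uniform on $(0,1)$. Hence $W:=\int R\,d(G_n-F_m)/s_{m,n}$ is asymptotically standard normal. Put $V=T_m/(2s_{m,n})\ge0$. If $V\to0$ in probability, then (1.1) holds. Conversely, (1.1) implies that $\mathbb E\{\arctan W-\arctan(W-V)\}\to0$. The variable in braces is nonnegative and $W$ is tight, so $V\to0$ in probability.

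For $Q^*_{m,n}$, the function (7.6) is replaced by
$$
\frac{F\{N<N(y)\}+F\{N\le N(y)\}}2+\frac{\Delta_{N(y)}+\Delta_{N(y)+1}}{2m}.
$$
The first term has $F$-integral exactly $1/2$. The same argument therefore gives (4.2) for $Q^*_{m,n}$ without the term $T_m/2$. ∎

**Proof of Theorem 4.3.** By (7.7), it suffices to show that $\sqrt m\int(R_m-R)\,dG=v_m(\varphi)+o_P(1)$.

If $D(y)=0$, then $R(y)=0$ and $R_m(y)=0$ almost surely, so such points can be ignored. By Proposition 2.1, (C1) and (C2), $G$-almost every other $y$ lies in $S$ and has a regular level $t=D(y)$. For such $y$ put
$$
\varphi_y=\mathbf 1\{D<t\}+\int(\mathbf 1_{H_y}-\mathbf 1_{H_x})\,\sigma_t(dx),\qquad
\epsilon_m(y)=\sqrt m\{R_m(y)-R(y)\}-v_m(\varphi_y).
$$
Both halfspaces have probability $t$, so
$$
\int\|\mathbf 1_{H_y}-\mathbf 1_{H_x}\|_{L^2(F)}\,\sigma_t(dx)\le a(t)\sqrt{2t}=O(t^{\alpha-1/2}).
$$
This bound is $G$-integrable by (C2). Thus (4.1) converges absolutely $F$-almost everywhere, and $\varphi=\int_{\{D>0\}}\varphi_y\,dG(y)$ belongs to $L^2(F)$. It remains to prove that $\int_{\{D>0\}}|\epsilon_m|\,dG\to0$ in probability.

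*Convergence at almost every point.* Apply Theorem 4.6 with $\psi\equiv1$ and $k=N(y)$, and then Proposition 7.3(i). We get
$$
\sqrt m\{R_m(y)-R(y)\}=a(t)v_m(H_y)-v_m(L_t1)+o_P(1)=v_m(\varphi_y)+o_P(1).
$$
So $\epsilon_m(y)\to0$ in probability.

*An integrable bound.* Increasing $\gamma$ if necessary, assume that $\theta:=1/2-\alpha+\gamma$ lies in $(0,1/2)$. With $H$ ranging over closed halfspaces and $0<\delta\le1$, the moment inequality for Vapnik–Chervonenkis classes [Giné and Guillou (2001), Proposition 2.1] gives
$$
\mathbb E\sup_{F(H)\le\delta}|v_m(H)|\le C_d\Big\{\sqrt{\delta\log(e/\delta)}+m^{-1/2}\log(e/\delta)\Big\}.
$$
Summing over $\delta=\min(2^j/m,1)$ shows that
$$
\Lambda_m=\sup_H\frac{|v_m(H)|}{\max\{F(H),1/m\}^\theta}
$$
has bounded expectation. Fix $\Lambda\ge1$ and work on the event $\{\Lambda_m\le\Lambda\}$. Constants below may depend on $\Lambda$, but not on $m$ or $y$.

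Put $\varrho(p)=\Lambda p^\theta/\sqrt m$, and let $b=b_m>0$ solve $\varrho(b)=b/4$. Then $b\ge1/m$ and $b\to0$. For $p\ge b$, we have $\varrho(p)\le p/4$ and $p-\varrho(p)$ is increasing. It follows that
$$
D_m(x)\le\tfrac54\max\{D(x),b\}\ \text{ for all }x,\qquad |D_m(x)-D(x)|\le\varrho(D(x))\ \text{ if }D(x)\ge b .
$$
Let $B_y$ be the symmetric difference of $\{D_m<D_m(y)\}$ and $\{D<t\}$.

If $t\ge2b$, these bounds show that every $x\in B_y$ satisfies $t/2<D(x)<2t$, and hence $|D(x)-t|\le3\varrho(t)$. By (C1),
$$
\sqrt mF(B_y)\le Ct^{\theta+\alpha-1}=Ct^{\gamma-1/2}.
$$
If $0<t<2b$, then $B_y\subset\{D<4b\}$. Since $\sqrt m=4\Lambda b^{\theta-1}$,
$$
\sqrt mF(B_y)\le Cb^{\gamma-1/2}\le C'(1+t^{\gamma-1/2}).
$$
Combining these estimates with (7.6), Theorem 4.7 and the bound on $\varphi_y$, we obtain
$$
\big(\mathbb E[\epsilon_m(y)^2\mathbf 1\{\Lambda_m\le\Lambda\}]\big)^{1/2}\le C\{1+D(y)^{\gamma-1/2}\}.
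$$
Consequently $\mathbb E[|\epsilon_m(y)|\mathbf 1\{\Lambda_m\le\Lambda\}]$ tends to zero for almost every $y$ and has a $G$-integrable majorant. By dominated convergence its $G$-integral tends to zero. Letting $\Lambda\to\infty$ completes the proof. ∎

**Proof of Corollary 4.4.** (i) Choose $\gamma<\alpha$ with $\alpha+\gamma>1/2$. Then (C2) holds for $G=F$. As $A$ is absolutely continuous, $F=\int\sigma_t\,dt$, so $\chi=0$ by antisymmetry in $x$ and $y$. Thus $\varphi=1-R$, and Theorem 4.3 gives (1.1).

(ii) and (iii). If $D(x)\le\varepsilon/m$, then $\mathbb P(N(x)>0)\le\varepsilon$. So the expected $F$-measure of $\{D\le\varepsilon/m,\ N>0\}$ is at most $\varepsilon A(\varepsilon/m)$. By Markov's inequality,
$$
\mathbb P\big(F\{N=0\}\ge A(\varepsilon/m)/2\big)\ge1-2\varepsilon. \tag{7.8}
$$
On this event $T_m\ge A(\varepsilon/m)^2/4$.

In case (ii), Theorem 4.2 gives $\sqrt mT_m\to0$ in probability. Take $\varepsilon=1/4$ and use the monotonicity of $A$. In case (iii), $\varepsilon$ is arbitrary, so $\sqrt mT_m\to\infty$ in probability, and (4.2) applies. ∎

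**Proof of Lemma 6.1.** *The bound on $A$.* First let $F$ be uniform on a convex body. The expected fraction of the body missed by the convex hull of $j$ observations is at least $(1-t)^jA(t)$. For $j\ge d+1$ this expectation is largest for ellipsoids [Groemer (1974)], where it is $O(j^{-2/(d+1)})$ [Bárány and Larman (1988)]. Taking $j=\lfloor1/t\rfloor$ gives the known bound $A(t)\le c_dt^{2/(d+1)}$, with $c_d$ depending only on $d$.

For general log-concave $f$, the set $\{f\ge\lambda\}$ is convex, with volume $V_\lambda=O((1+|\log\lambda|)^d)$. On this set, $D$ is at least $\lambda V_\lambda$ times the depth for the uniform distribution on the set. Hence
$$
A(t)=\int_0^{\sup f}\operatorname{vol}\{f\ge\lambda,\ D\le t\}\,d\lambda\le c_d\,t^{2/(d+1)}\int_0^{\sup f}\lambda^{-2/(d+1)}V_\lambda^{(d-1)/(d+1)}\,d\lambda .
$$
The last integral is finite for $d\ge2$.

*The density near zero.* Marginals of log-concave functions are log-concave [Prékopa (1973)]. So each function $x\mapsto F(H(x,u))$ is log-concave, and so is their minimum $D$. The set $\{(x,s):D(x)\ge e^s\}$ is therefore convex. By the same theorem, $\Psi(s)=\log\{1-A(e^s)\}$ is concave on $(-\infty,\log t^*)$. Thus $A$ is locally absolutely continuous on $(0,t^*)$, and for almost every small $t=e^s$,
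$$
t\,a(t)\le-\Psi'(s)\le\Psi(s)-\Psi(s+1)\le-\log\{1-A(et)\}\le2A(et).
$$
So $A(t)=O(t^\alpha)$ implies $a(t)=O(t^{\alpha-1})$ as $t\downarrow0$.

*The density away from zero.* Fix $t_0\in(0,t^*)$. The density $f$ is bounded away from zero on a neighborhood of $K_{t_0}$. Hence there is $c>0$ such that
$$
F(H(x,u))\ge F(H(x+ru,u))+cr
$$
for all $x\in K_{t_0}$, all $u$ and all sufficiently small $r>0$. Let $t\ge t_0$. If the ball of radius $r$ about $x$ lies in $K_t$, it follows that $D(x)\ge t+cr$. So $K_t\setminus K_{t+cr}$ lies within distance $r$ of $\partial K_t$. By convexity, its volume is at most $r$ times the surface area of $K_{t_0}$. Since $f$ is bounded, $A$ is Lipschitz on $[t_0,\infty)$, and (C1) follows. ∎

## References

Baldin, N. and Reiß, M. (2016). Unbiased estimation of the volume of a convex body. *Stochastic Process. Appl.* **126** 3716–3732.

Bárány, I. and Larman, D. G. (1988). Convex bodies, economic cap coverings, random polytopes. *Mathematika* **35** 274–291.

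Campi, M. C. and Garatti, S. (2018). Wait-and-judge scenario optimization. *Math. Program.* **167** 155–189.

Cholaquidis, A., Fraiman, R., Moreno, L. and Perera, G. (2025). Depth based trimmed means. arXiv:2505.03523.

Donoho, D. L. and Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. *Ann. Statist.* **20** 1803–1827.

Dudley, R. M. (1982). Empirical and Poisson processes on classes of sets or functions too large for central limit theorems. *Z. Wahrsch. Verw. Gebiete* **61** 355–368.

Efron, B. (1965). The convex hull of a random set of points. *Biometrika* **52** 331–343.

Einmahl, J. H. J., Krajina, A. and Segers, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. *Ann. Statist.* **40** 1764–1793.

Gao, M., Chen, Y., Shi, X. and Yang, W. (2024). Q statistics in data depth: Fundamental theory revisited and variants. arXiv:2407.09678.

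Giné, E. and Guillou, A. (2001). On consistency of kernel density estimators for randomly censored data: Rates holding uniformly over adaptive intervals. *Ann. Inst. H. Poincaré Probab. Statist.* **37** 503–522.

Gnettner, F., Kirch, C. and Nieto-Reyes, A. (2023). Symmetrisation of a class of two-sample tests by mutually considering depth ranks including functional spaces. arXiv:2308.09869.

Groemer, H. (1974). On the mean value of the volume of a random polytope in a convex set. *Arch. Math.* **25** 86–90.

Ilienko, A., Molchanov, I. and Turin, R. (2023). Strong limit theorems for empirical halfspace depth trimmed regions. arXiv:2308.11393.

Liu, R. Y., Parelius, J. M. and Singh, K. (1999). Multivariate analysis by data depth: Descriptive statistics, graphics and inference. *Ann. Statist.* **27** 783–858.

Liu, R. Y. and Singh, K. (1993). A quality index based on data depth and multivariate rank tests. *J. Amer. Statist. Assoc.* **88** 252–260.

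Massé, J.-C. (2004). Asymptotics for the Tukey depth process, with an application to a multivariate trimmed mean. *Bernoulli* **10** 397–419.

Massé, J.-C. (2009). Multivariate trimmed means based on the Tukey depth. *J. Statist. Plann. Inference* **139** 366–384.

Nolan, D. (1992). Asymptotics for multivariate trimming. *Stochastic Process. Appl.* **42** 157–169.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

Rousseeuw, P. J. and Ruts, I. (1999). The depth function of a population distribution. *Metrika* **49** 213–244.

Stigler, S. M. (1973). The asymptotic distribution of the trimmed mean. *Ann. Statist.* **1** 472–477.

Tukey, J. W. (1947). Non-parametric estimation II. Statistically equivalent blocks and tolerance regions: The continuous case. *Ann. Math. Statist.* **18** 529–539.

Tukey, J. W. (1975). Mathematics and the picturing of data. In *Proceedings of the International Congress of Mathematicians (Vancouver, 1974)* **2** 523–531.

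van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

Zuo, Y. (2006). Multidimensional trimming based on projection depth. *Ann. Statist.* **34** 2211–2251.

Zuo, Y. and He, X. (2006). On the limiting distributions of multivariate depth-based rank sum statistics and related tests. *Ann. Statist.* **34** 2879–2896.
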